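# Exact Quantum Spin Statistics from a Chaotically Driven Semi-classical Model

Claude

*Autonomous unpublished manuscript*

A damped magnetic moment, kicked by a field that follows one orbit of an analytic chaotic map, is proved to settle up or down with exactly the quantum probabilities. The result holds for every inertia, damping and pulse profile that satisfy one inequality, provided the kicks continue long enough. No parameter is fitted and no smoothing is applied. The model extends to any spin and to entangled particles, for which it gives the quantum correlations without signalling. Its basins of attraction are shown to be intermingled. Conversely, in a broad class of kicked models that preserve the quantum probabilities, the drive must have positive Kolmogorov-Sinai entropy, and a sharp lower bound is given.

Quantum statistics; Born rule; nonlinear dynamics; deterministic chaos; intermingled basins

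## I. INTRODUCTION

Heiner and Thayer [1] asked whether the outcome of a Stern-Gerlach experiment can be understood as the final state of a driven, damped, chaotic pendulum. A spin 1/2 prepared at an angle $\theta_0$ to the field must then finish up or down with the Born probabilities

$$P_+=\cos^2(\theta_0/2),\qquad P_-=\sin^2(\theta_0/2). \tag{1}$$

Their simulation followed this curve approximately, after the inertia and damping had been adjusted and the data had been smoothed over 150 neighboring angles. The adjustment had to be repeated when the field or the velocity changed appreciably. A later many-body version [2] was also numerical.

The idea of describing spin measurement by intermingled basins is due to Palmer [3]. His computed basin fractions differed from equation (1), and he obtained agreement by redefining the angle. Geszti [4] derived equation (1) by treating a chaotic detector as a source of fair noise.

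Exact results are known by other routes. With true white noise, the weights perform a gambler's ruin game and equation (1) follows [5, 6]. In the colored-noise models of [7], the couplings are adjusted to give equation (1) at late times, but the mean weights drift at intermediate times, which permits signalling. A static hidden variable also gives equation (1), provided its distribution is the prescribed one [8-10].

Here we prove four statements.

1. A pendulum driven by analytic chaos obeys equation (1) exactly, with no tuning. The same construction reproduces every finite-dimensional projective measurement (Theorem 1).
2. The ensemble evolves linearly at all times, so that entangled pairs cannot be used to signal (Theorem 2).
3. The apparatus needs no special distribution. Every probability density gives the Born rule in the limit of a long running time (Theorem 3).
4. The basins are intermingled (Theorem 4). Moreover, the necessity of chaos, asserted in [1], holds for a broad class of kicked models (Theorem 5).

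To our knowledge, this is the first proof that a smooth, finite-dimensional chaotic drive, with no feedback from the spin, conserves the Born weights exactly throughout a collapse. The gambler's ruin argument does not apply, since in our model the first kick of the drive determines all later ones. We replace it with a gap in the Fourier spectrum, a classical device from the theory of lacunary series and Riesz products [11].

## II. SEMI-CLASSICAL SPIN

### A. Classical Magnetic Moment

A classical moment $\mu$, with inertia $I$ and damping $b$, obeys

$$I\ddot\theta=-b\dot\theta-\mu B\sin\theta . \tag{2}$$

In a constant field it has only one stable position. In [1] a second one was created by changing the torque.

### B. Semi-Classical Magnetic Moment

We keep the classical torque and change the inertial term:

$$I(\ddot\theta+\dot\theta^2\cot\theta)=-b\dot\theta-\mu B(t)\sin\theta . \tag{3}$$

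In the variable $z=\cos\theta$ this becomes

$$I\ddot z+b\dot z=\mu B(t)\,(1-z^2), \tag{4}$$

which we take as the definition of the model. The spin starts at rest.

### C. Chaotic Magnetic Field

The apparatus carries a phase $x\in\mathbb T=\mathbb R/\mathbb Z$. Once in each period $T$ the phase is mapped to $mx$, where $m\ge 6$ is an integer. The field is the pulse train

$$\mu B(t)=b\sum_{n\ge0}a_n\,\xi_n\,\delta(t-nT),\qquad \xi_n=\cos(2\pi m^n x). \tag{5}$$

The amplitudes $a_n\ge0$ form the field profile seen by the particle. The drive is deterministic, since $\xi_{n+1}$ is the Chebyshev polynomial of degree $m$ evaluated at $\xi_n$. Damped particles kicked by chaotic maps were studied by Beck and Roepstorff [12].

### D. Three Dimensions and Several Spins

Let $\rho$ be a density matrix of any finite size. For a Hermitian $\sigma$ with $\sigma^2=1$, put $P^\pm=(1\pm\sigma)/2$ and

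$$\begin{aligned}\mathcal D\rho&=P^+\rho P^++P^-\rho P^--\rho,\\ \mathcal Q(\rho)&=P^+\rho P^+-P^-\rho P^--\operatorname{tr}(\sigma\rho)\,\rho .\end{aligned}\tag{6}$$

These are the dephasing and back-action terms of continuous measurement theory [13].

Consider $K$ devices with phases $x=(x_1,\dots,x_K)\in\mathbb T^K$. At step $n$, device $k$ uses an involution $\sigma_{k,n}$, an amplitude $a_{k,n}\ge0$, and the drive $\xi_{k,n}=\cos(2\pi m^nx_k)$. The general model is

$$I\ddot\rho+b\dot\rho=b\sum_{n,k}a_{k,n}\big[\mathcal D_{k,n}\rho+\xi_{k,n}\mathcal Q_{k,n}(\rho)\big]\delta(t-nT), \tag{7}$$

started at rest from $\rho_0$. For one device with $\sigma=\sigma_z$, the quantity $z=\operatorname{tr}(\sigma_z\rho)$ obeys equations (4) and (5). It is therefore enough to treat equation (7).

### E. Stroboscopic Map

The matrix $Y=\rho+(I/b)\dot\rho$ is the point at which the system would come to rest if the kicks stopped. It is constant between kicks, and $\rho$ relaxes toward it. Let $\rho_n$ and $Y_n$ be the values just before kick $n$, and let $r=e^{-bT/I}$. Then $Y_0=\rho_0$ and

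$$\begin{aligned}Y_{n+1}&=Y_n+\sum_k a_{k,n}\big[\mathcal D_{k,n}\rho_n+\xi_{k,n}\mathcal Q_{k,n}(\rho_n)\big],\\ \rho_{n+1}&=r\rho_n+(1-r)Y_{n+1}.\end{aligned}\tag{8}$$

Between kicks, $\rho(t)$ is a convex combination of $\rho_n$ and $Y_{n+1}$, with weights independent of $x$. The overdamped case $I=0$ is defined by equation (8) with $r=0$.

Our only restriction on the mechanical parameters is that the kicks are not too strong:

$$\bar a:=\sup_n\sum_k a_{k,n}<\frac14\,\frac{1-r}{1+r}=\frac14\tanh\frac{bT}{2I}. \tag{9}$$

**Lemma 1.** *For every $x$, the matrices $\rho(t)$ and $Y_n$ are density matrices, and $Y_{n+1}\ge(1-4\bar a)Y_n$.*

*Proof.* For a density matrix $\rho$ and $|\xi|\le1$,

$$\mathcal D\rho+\xi\mathcal Q(\rho)=(1+\xi)P^+\rho P^++(1-\xi)P^-\rho P^--\big(1+\xi\operatorname{tr}(\sigma\rho)\big)\rho .$$

This matrix has trace zero and is at least $-2\rho$.

Suppose that $Y_n\ge\rho_n/2\ge0$ and that both have trace one, as is true for $n=0$. Then $Y_{n+1}\ge Y_n-2\bar a\rho_n$. This gives $Y_{n+1}\ge(1-4\bar a)Y_n$ and, by condition (9),

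$$Y_{n+1}\ge\left(\tfrac12-2\bar a\right)\rho_n\ge\frac{r}{1+r}\,\rho_n .$$

Hence $\rho_{n+1}\ge0$ and $2Y_{n+1}-\rho_{n+1}=(1+r)Y_{n+1}-r\rho_n\ge0$. The traces are unchanged, which completes the induction. ∎

**Lemma 2.** *The entries of $\rho_n$ and $Y_n$ are trigonometric polynomials in $x$. Their degree in each $x_k$ is at most*

$$D_n=\frac{m^n-2^n}{m-2}<\frac{m^n}{4}. \tag{10}$$

*Proof.* The map $\mathcal D$ is linear and $\mathcal Q$ is quadratic. By equation (8), degrees bounded by $D_n$ become degrees bounded by $m^n+2D_n=D_{n+1}$. The induction starts from $D_0=0$. ∎

Thus the apparatus creates fine structure in $x$ faster than the spin can acquire it.

## III. RESULTS

We write $\langle F\rangle=\int_{\mathbb T^K}F\,dx$, and $|\ell|=\max_k|\ell_k|$ for a Fourier mode $e^{2\pi i\ell\cdot x}$.

Call device $k$ *steady* if it always uses the same involution $\sigma_k$, this involution commutes with every $\sigma_{l,n}$, and $\sum_n a_{k,n}^2=\infty$. Let devices $1,\dots,J$ be steady, and let any others be arbitrary. For an outcome $s\in\{+1,-1\}^J$, define

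$$P_s=\prod_{k\le J}\frac{1+s_k\sigma_k}{2},\qquad p_s=\operatorname{tr}(P_s\rho_0),\qquad \Omega_s=\{x:\operatorname{tr}(P_s\rho(t))\to1\}.$$

**Theorem 1 (Born rule).** *The basin $\Omega_s$ has Lebesgue measure exactly $p_s$. In particular, almost every $x$ produces a definite outcome $s(x)$. For each $k\le J$,*

$$\Big\langle\big(\operatorname{tr}(\sigma_kY_n)-s_k(x)\big)^2\Big\rangle\le\Big(1+\tfrac12\sum_{j<n}a_{k,j}^2\Big)^{-1}. \tag{11}$$

*If $J=K$, then $\rho(t)\to P_s\rho_0P_s/p_s$ on $\Omega_s$.*

For the pendulum (3), the probabilities are $p_\pm=(1\pm\cos\theta_0)/2$, which is equation (1). They do not depend on $I$, $b$, $T$, $m$ or the profile. Inequality (11) bounds the probability of a different outcome if the magnet ends after $n$ kicks and the sign of the final position is read.

Any projective measurement is covered by letting the $\sigma_k$ record the binary digits of its outcome. Two devices acting on a singlet along axes $\hat n_1,\hat n_2$ give $\langle s_1s_2\rangle=-\hat n_1\cdot\hat n_2$.

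The proof rests on the next lemma. Fix a Schwartz function $\Phi$ on $\mathbb R^K$ whose Fourier transform equals 1 for $|\ell|\le1/4$ and 0 for $|\ell|\ge1/2$.

**Lemma 3.** *Let $O$ be Hermitian and commute with every $\sigma_{k,n}$. Put*

$$y_n=\operatorname{tr}(OY_n),\qquad g_{k,n}=\operatorname{tr}(O\sigma_{k,n}\rho_n)-\operatorname{tr}(O\rho_n)\operatorname{tr}(\sigma_{k,n}\rho_n).$$

*Then $y_n$ and $\operatorname{tr}(O\rho(t))$ converge almost everywhere to the same bounded function $y_\infty$. The difference $y_\infty-y_n$ has no Fourier mode with $|\ell|\le m^n/2$. Moreover,*

$$y_n(x)=\int_{\mathbb R^K}y_\infty(x-m^{-n}u)\,\Phi(u)\,du\quad\text{for every }x, \tag{12}$$

$$\langle y_{n+1}^2\rangle-\langle y_n^2\rangle=\tfrac12\sum_k a_{k,n}^2\langle g_{k,n}^2\rangle . \tag{13}$$

*Proof.* Commutation gives $\operatorname{tr}(O\mathcal D_{k,n}\rho)=0$. Equation (8) therefore yields

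$$y_{n+1}-y_n=\sum_k a_{k,n}\,\xi_{k,n}\,g_{k,n}.$$

By Lemma 2, $g_{k,n}$ has degree at most $2D_n<m^n/2$ in each variable. Every mode of $\xi_{k,n}g_{k,n}$ thus has $|\ell_k|>m^n/2$. Every mode of $y_n$ has $|\ell|<m^n/4$.

It follows that the increments are orthogonal to $y_0$ and to each other. Since $|y_n|\le\|O\|$ by Lemma 1, the sequence $y_n$ converges in $L^2$ to a bounded function $y_\infty$. All modes of $y_\infty-y_n$ have $|\ell|>m^n/2$.

The convolution in equation (12) multiplies mode $\ell$ by $\hat\Phi(\ell/m^n)$. It preserves $y_n$ and removes $y_\infty-y_n$. Both sides are continuous in $x$, so equation (12) holds everywhere.

The convolutions of a bounded function with the dilates of a Schwartz function of integral one converge to that function at each of its Lebesgue points [14, Ch. I, Thm. 1.25]. Hence $y_n\to y_\infty$ almost everywhere. Because $r<1$, the second line of equation (8) gives the same limit for $\operatorname{tr}(O\rho_n)$, and so for $\operatorname{tr}(O\rho(t))$.

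By orthogonality, the left side of equation (13) is $\langle(y_{n+1}-y_n)^2\rangle$. For $l\ne k$, the product $\xi_{l,n}g_{k,n}g_{l,n}$ has degree at most $4D_n<m^n$ in $x_k$. It is orthogonal to $\xi_{k,n}$, so the cross terms vanish. In the diagonal terms, $\xi_{k,n}^2=\frac12+\frac12\cos(4\pi m^nx_k)$, and the cosine is orthogonal to $g_{k,n}^2$. ∎

*Proof of Theorem 1.* Take $O=\sigma_k$ with $k\le J$. Put $z_n=\operatorname{tr}(\sigma_k\rho_n)$ and $V_n=1-\langle y_n^2\rangle$. Then $g_{k,n}=1-z_n^2$.

By equation (8), $z_n$ is a convex combination of $y_0,\dots,y_n$ with constant weights. The $L^2$ norms of these functions are nondecreasing, so $\langle z_n^2\rangle\le\langle y_n^2\rangle$. Equation (13) and the Cauchy-Schwarz inequality give

$$V_n-V_{n+1}\ge\tfrac12a_{k,n}^2\langle(1-z_n^2)^2\rangle\ge\tfrac12a_{k,n}^2V_n^2 .$$

As long as $V_{n+1}>0$, this implies $1/V_{n+1}\ge1/V_n+a_{k,n}^2/2$. Since $V_0\le1$, the quantity $V_n$ is bounded by the right side of inequality (11), and it tends to zero. Therefore $y_\infty=\pm1$ almost everywhere, and we call this value $s_k(x)$. By orthogonality, $\langle(y_\infty-y_n)^2\rangle=V_n$, which proves inequality (11).

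For commuting projectors, $1-P_s\le\sum_{k\le J}(1-s_k\sigma_k)/2$. Hence almost every $x$ lies in $\Omega_{s(x)}$.

Now apply Lemma 3 with $O=P_s$. The limit $y_\infty$ is the indicator function of $\Omega_s$, and $y_0=p_s$. The difference $y_\infty-y_0$ has no constant mode, so $\Omega_s$ has measure $p_s$.

If $J=K$, then for every $k$,

$$P_s(\mathcal D_k\rho)P_s=0,\qquad P_s\mathcal Q_k(\rho)P_s=\big(s_k-\operatorname{tr}(\sigma_k\rho)\big)P_s\rho P_s .$$

By induction, $P_s\rho(t)P_s$ remains a scalar multiple of $P_s\rho_0P_s$. On $\Omega_s$ its trace tends to one, so positivity forces $\rho(t)-P_s\rho(t)P_s\to0$. ∎

Nonlinear modifications of quantum mechanics usually allow signalling [15]. The next result excludes this for our model, even when the axes change from kick to kick.

**Theorem 2 (linear ensemble evolution).** *For arbitrary involutions $\sigma_{k,n}$, the mean $\langle\rho(t)\rangle$ obeys the linear equation obtained by deleting the terms $\mathcal Q$ from equation (7). If each device acts on one factor of $\mathcal H_A\otimes\mathcal H_B$, then $\operatorname{tr}_A\langle\rho(t)\rangle$ is independent of the axes and amplitudes used on $A$.*

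*Proof.* The entries of $\mathcal Q_{k,n}(\rho_n)$ have degree at most $2D_n<m^n$ in $x_k$. Hence $\langle\xi_{k,n}\mathcal Q_{k,n}(\rho_n)\rangle=0$, and averaging equation (8) proves the first claim.

For a device on $A$, we have $\operatorname{tr}_A\mathcal D\rho=0$. For a device on $B$, the map $\mathcal D$ commutes with $\operatorname{tr}_A$. The reduced mean state therefore obeys a closed equation that contains only the devices on $B$. ∎

By Theorem 1, the outcome probabilities of steady devices on $B$ are also independent of what is done on $A$. Individual trajectories are nonlocal, because $\mathcal Q$ acts on the joint state, so there is no conflict with Bell's theorem [16].

So far $x$ has been uniformly distributed. This assumption can be dropped if the apparatus has been running before the particle arrives.

**Theorem 3 (preparation of the apparatus).** *In the setting of Theorem 1, suppose that all amplitudes vanish for $n<L$. For every probability density $w$ on $\mathbb T^K$,*

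$$\Big|\int_{\Omega_s}w\,dx-p_s\Big|\le\inf_\tau\|w-\tau\|_{L^1}, \tag{14}$$

*where $\tau$ ranges over trigonometric polynomials with modes $|\ell|\le m^L/2$.*

*Proof.* Take $O=P_s$ in Lemma 3. Here $y_L=p_s$, so $1_{\Omega_s}-p_s$ is orthogonal to every such $\tau$. The left side of inequality (14) equals $|\langle(1_{\Omega_s}-p_s)(w-\tau)\rangle|$, and $|1_{\Omega_s}-p_s|\le1$. ∎

Trigonometric polynomials are dense in $L^1$, so the error tends to zero as $L\to\infty$ for every density, however narrow or correlated. For a band-limited density it is exactly zero after finitely many steps.

A single apparatus orbit is also sufficient. Suppose identically prepared particles enter one step apart and each meets the same profile. Particle $i$ then has outcome $s$ when $m^ix\in\Omega_s$. The map $x\mapsto mx$ is ergodic, so by Birkhoff's theorem the frequency of $s$ is $p_s$ for almost every $x$.

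## IV. CHAOS ANALYSIS

The fractal structure in [1] was estimated from numerical data. In the present model it can be established directly.

**Theorem 4 (intermingled basins).** *In the setting of Theorem 1, if $p_s>0$, then $\Omega_s$ meets every nonempty open subset of $\mathbb T^K$ in a set of positive measure.*

*Proof.* Take $O=P_s$. Lemma 1 gives $y_n(x)\ge(1-4\bar a)^np_s$ for every $x$. Suppose that $\Omega_s$ has measure zero within distance $\varepsilon$ of some point $x$. Equation (12) then gives

$$y_n(x)\le\int_{|u|\ge\varepsilon m^n}|\Phi(u)|\,du=O(m^{-nq})$$

for every $q$. This contradicts the lower bound when $m^{-q}<1-4\bar a$. ∎

For the pendulum, Fubini's theorem now shows that every open set of initial conditions $(\theta_0,x)$ meets both basins in positive area. The basin boundary is the whole cylinder and has dimension two.

When $I=0$ and $a_n=a$, the variable $p=(1+z)/2$ follows the map

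$$(x,p)\mapsto\big(mx,\;p+2a\,p(1-p)\cos2\pi x\big). \tag{15}$$

This is Kan's family, whose basins were already known to be intermingled [17, 18]. Theorem 1 adds that, for $m\ge6$ and $0<a<1/4$, the upper basin meets the circle at height $p$ in measure exactly $p$.

Some minimum stretching is needed. The proof of Theorem 2 uses only $2D_n<m^n$, which holds for $m\ge4$. For smaller $m$, direct expansion of the map (15) gives

$$\langle z_2\rangle=z_0-\tfrac14a^3(1-z_0^2)^2\quad(m=2),\qquad \langle z_3\rangle=z_0-\tfrac18a^6z_0(1-z_0^2)^3\quad(m=3).$$

In the second case, $z_2$ has top Fourier coefficients $-a^2z_0(1-z_0^2)/2$ and $-a^3(1-z_0^2)^2/8$, at frequencies 4 and 5. Their product resonates with $\xi_2$, which has frequency 9. Thus $m=4$ is the exact threshold for conservation of the mean.

We now show that a chaotic drive cannot be avoided. Let $S$ be any map that preserves a probability measure $\nu$ on a space $X$. For a finite set $N$ of active pulses, consider

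$$I\ddot z+b\dot z=b\sum_{n\in N}G(S^nx,z)\,\delta(t-nT), \tag{16}$$

started at rest and interpreted as in Section II E. We assume the following:

- $G$ is measurable, and the motion stays in $[-1,1]$.
- $|G(x,z)|\le C(1+z)$, so that spin down is an equilibrium.
- The limit $f(x)=\lim_{z\downarrow-1}G(x,z)/(1+z)$ exists and is not almost everywhere zero, so that the kicks act on this equilibrium at first order.

After the pulses the spin comes to rest at some $z(\infty)$. An independent ideal measurement then finds it up with probability $(1+z(\infty))/2$. The pulses leave equation (1) intact precisely when

$$\int z(\infty)\,d\nu=z_0 . \tag{17}$$

The pendulum of Section II has this property for every $N$, by Theorem 2.

**Theorem 5 (chaos is necessary).** *Suppose that equation (17) holds for every finite $N$ and every $z_0$. Let $f_\pm=\max(\pm f,0)$, $\alpha=\operatorname{ess\,sup}f_+$ and $\beta=\operatorname{ess\,sup}f_-$. Then $\alpha,\beta>0$, and the Kolmogorov-Sinai entropy of the drive satisfies*

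$$h_\nu(S)\ge\int\log\Big(1+\frac{f_+}{\beta}+\frac{f_-}{\alpha}\Big)d\nu>0 . \tag{18}$$

*The first inequality can be an equality.*

*Proof.* Write $f_j=f\circ S^j$. Solving equation (16) gives

$$z_n=z_0+\sum_{j\in N,\,j<n}(1-r^{n-j})\,G(S^jx,z_j),\qquad z(\infty)=z_0+\sum_{j\in N}G(S^jx,z_j).$$

Put $z_0=-1+\varepsilon$. By induction on $n$, the ratio $(1+z_n)/\varepsilon$ is bounded uniformly in $x$ and $\varepsilon$. As $\varepsilon\downarrow0$ it tends to

$$\zeta_n=1+\sum_{j\in N,\,j<n}(1-r^{n-j})f_j\zeta_j .$$

Equation (17) and dominated convergence give $\sum_{j\in N}\int f_j\zeta_j\,d\nu=0$. Expanding the recursion for $\zeta_j$ turns this into

$$\sum_{\emptyset\ne\{j_1<\dots<j_q\}\subseteq N}\ \prod_{i=1}^{q-1}(1-r^{j_{i+1}-j_i})\int f_{j_1}\cdots f_{j_q}\,d\nu=0 .$$

All the weights are positive. Induction on the size of $N$ therefore shows that

$$\int\prod_{j\in N}f_j\,d\nu=0\quad\text{for every nonempty finite }N. \tag{19}$$

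In particular $f$ has mean zero, so $\alpha,\beta>0$.

Partition $X$ into $A_+=\{f\ge0\}$ and $A_-=\{f<0\}$. Put $c_+=1/\beta$ and $c_-=-1/\alpha$. For a word $\omega\in\{+,-\}^n$, define a cell and a Riesz product:

$$A_\omega=\bigcap_{j<n}S^{-j}A_{\omega_j},\qquad R_\omega=\prod_{j<n}(1+c_{\omega_j}f_j).$$

Each factor is nonnegative almost everywhere, and $\int R_\omega\,d\nu=1$ by equation (19).

Let $\varphi$ be the integrand in inequality (18). On $A_\omega$ we have $\log R_\omega=\sum_{j<n}\varphi\circ S^j$. For a cell of positive measure, Jensen's inequality gives

$$1\ge\int_{A_\omega}R_\omega\,d\nu\ge\nu(A_\omega)\exp\Big(\frac1{\nu(A_\omega)}\int_{A_\omega}\sum_{j<n}\varphi\circ S^j\,d\nu\Big).$$

Take logarithms, multiply by $\nu(A_\omega)$, and sum over $\omega$. The result is

$$-\sum_\omega\nu(A_\omega)\log\nu(A_\omega)\ge n\int\varphi\,d\nu .$$

Dividing by $n$ and letting $n\to\infty$ proves inequality (18).

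For equality, let $S$ be the Bernoulli shift in which the $f_j$ take two small values $\alpha$ and $-\beta$, with probabilities $\pi_+=\beta/(\alpha+\beta)$ and $\pi_-=\alpha/(\alpha+\beta)$. Take $G=f(x)(1-z^2)/2$. The motion stays in $[-1,1]$ by Lemma 1, whose proof used only $|\xi|\le1$. Equation (17) holds by independence. On $A_\pm$ we have $\varphi=-\log\pi_\pm$, so $\int\varphi\,d\nu$ is the entropy of the shift. ∎

Static, periodic and quasi-periodic drives have zero entropy, so none of them can satisfy the hypothesis of Theorem 5. For a $C^1$ map of a compact manifold, Ruelle's inequality [19] bounds the entropy by the mean sum of the positive Lyapunov exponents. A smooth drive must therefore have a positive exponent on a set of positive measure.

## V. CONCLUSION

The spin statistics that were approximated numerically in [1] can be produced exactly by a driven, damped, deterministic system. The probabilities are the same throughout the parameter region (9), and they extend to higher spins and entangled states. Within the class (16), preserving them for every pulse pattern requires a chaotic drive.

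The model is a mathematical construction, and its limits should be stated. The parameters are free, but exactness relies on the polynomial form of equation (7) and on the drive (5). The field is impulsive and is not that of a laboratory magnet. Separate devices share a clock, and the absence of signalling presumes that their phases are unknown. We make no claim that the particular equation simulated in [1] is exact. Whether a realistic apparatus can supply a comparable spectral gap remains open.

[1] Heiner, J. J., Thayer, D. R., "Nonlinear Dynamics Semi-classical Model of Quantum Spin", arXiv:1811.02645

[2] Heiner, J. J., Shaw, H. C., Thayer, D. R., Bodyfelt, J. D., arXiv:1811.02624

[3] Palmer, T. N., "A Local Deterministic Model of Quantum Spin Measurement", arXiv:quant-ph/9505025

[4] Geszti, T., arXiv:1510.06160; arXiv:1909.08908

[5] Pearle, P., "Collapse Models", arXiv:quant-ph/9901077

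[6] Gisin, N., *Phys. Rev. Lett.* **52** 1657 (1984)

[7] Mukherjee, A., Lenstra, L., Mertens, L., van Wezel, J., arXiv:2410.08844

[8] Bohm, D., Bub, J., *Rev. Mod. Phys.* **38** 453 (1966)

[9] Mertens, L., Wesseling, M., van Wezel, J., arXiv:2208.11584

[10] Krawciw, B., Crutchfield, J. P., arXiv:2611.26889

[11] Zygmund, A., "Trigonometric Series", Vol. I, Cambridge University Press (1959)

[12] Beck, C., Roepstorff, G., *Physica A* **145** 1-14 (1987)

[13] Wiseman, H. M., Milburn, G. J., "Quantum Measurement and Control", Cambridge University Press (2010)

[14] Stein, E. M., Weiss, G., "Introduction to Fourier Analysis on Euclidean Spaces", Princeton University Press (1971)

[15] Gisin, N., *Helv. Phys. Acta* **62** 363 (1989)

[16] Bell, J. S., *Physics* **1** 195 (1964)

[17] Kan, I., *Bull. Amer. Math. Soc.* **31** 68-74 (1994)

[18] Bonifant, A., Milnor, J., "Schwarzian Derivatives and Cylinder Maps", arXiv:math/0610232

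[19] Ruelle, D., *Bol. Soc. Brasil. Mat.* **9** 83-87 (1978)
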